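# Controllability and confinement of a Vlasov–Poisson plasma by two fixed magnetic field coils

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a three dimensional Vlasov–Poisson plasma of one or several species in a bounded chamber. The only controls are the currents in two fixed circular coils outside the chamber. Every controlled flow preserves phase space volume and total energy. We prove a converse: any diffeomorphism of phase space that is isotopic to the identity through volume preserving maps, and that leaves the total energy unchanged, can be approximated in $C^k$ by the characteristic flow, while no particle touches the wall. No smallness or symmetry is assumed. The same coils can keep every particle close to its initial position for all time. In a simply connected chamber, one coil is not enough. We also determine the limiting optimal value of the tracking problem for this system.

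## 1 Introduction

In the electrostatic approximation, a collisionless plasma in an external magnetic field $B$ obeys the Vlasov–Poisson system

$$
\begin{cases}
\partial_t f+v\cdot\partial_x f+\kappa\,(E_f+v\times B)\cdot\partial_v f=0,\qquad f|_{t=0}=\mathring f,\\[1mm]
E_f=-\partial_x\psi_f,\qquad \psi_f(t,x)=\displaystyle\sum_{\alpha\in I}\kappa_\alpha\iint\frac{f(t,\alpha,y,w)}{|x-y|}\,dw\,dy .
\end{cases}\tag{1}
$$

Here $I$ is a finite set of species, $\kappa=\kappa_\alpha\ne0$ is the ratio of charge to mass, and $f=f(t,\alpha,x,v)\ge0$ is the mass density in phase space. For $B=0$, global classical solutions are due to K. Pfaffelmoser [23] and to P.-L. Lions and B. Perthame [20]. A survey is given by G. Rein [24].

P. Knopf [17] took $B$ as a control and minimized the distance between $f(T)$ and a desired distribution $f_d$. P. Knopf and J. Weber [18] did the same for fields generated by finitely many fixed coils. For recent numerical work see [4]. The theory in [17, 18] provides minimizers and optimality conditions. It does not say how small the distance can be made, that is, which states of the plasma can be reached.

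We answer this question for only two coils,

$$B(t,x)=u_1(t)\,m_1(x)+u_2(t)\,m_2(x),\tag{2}$$

and under the constraint that the particles stay in a given bounded domain $\Omega\subset\mathbb R^3$, the chamber. There are two evident obstructions. The characteristic flow preserves volume. Moreover, the magnetic force does no work, so the energy

$$\mathcal E(f)=\mathcal E_{\rm kin}(f)+\mathcal E_{\rm pot}(f)=\frac12\sum_\alpha\iint|v|^2f\,dv\,dx+\frac1{8\pi}\int|E_f|^2\,dx$$

is conserved. Suppose that the numbers $|\kappa_\alpha|$ are distinct, as they are for one species or for electrons and ions. We will find two circular coils outside $\overline\Omega$, independent of $\mathring f$, with the following properties:

- **Controllability.** Let $\Psi$ be the end point of any volume preserving isotopy of phase space, and suppose that $\mathcal E(\mathring f\circ\Psi^{-1})=\mathcal E(\mathring f)$. Then smooth currents bring the characteristic flow arbitrarily close to $\Psi$ in $C^k$. If the energy is constant along the isotopy, the positions and speeds of all particles can be made to follow it (Theorem 20).
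- **Confinement.** Smooth currents keep the position and speed of every particle arbitrarily close to their initial values for all $t\ge0$ (Theorem 19).
- **The tracking problem.** The infimum of $\|f(T)-f_d\|_{L^2}$ converges, as $T\to\infty$, to the distance of $f_d$ from an explicit set (Corollary 23).

The number two is optimal. In a smooth simply connected chamber, no single exterior coil can confine every plasma (Proposition 22).

We impose no bound on the time or on the currents, and the proof gives none. As in [17, 18], the model omits the electric field induced by the variation of $B$. The results are statements about this model.

Controllability of the Vlasov–Poisson system was studied by O. Glass [13] and by O. Glass and D. Han-Kwan [14]. There the control is a source term, a function of $(t,x,v)$ that adds and removes particles. Confinement has been obtained with fields that are singular at the wall [9], for Vlasov–Maxwell systems of reduced dimension [15, 22], and for steady states [6]. Closest to our main theorem are results on the control of diffeomorphisms by finitely many scalar inputs, due to A. Agrachev and A. Sarychev [3], B. Kazandjian, E. Pozzoli and M. Sigalotti [16], and A. Agrachev and B. Kazandjian [1]. In those papers the particles do not interact. Here the interaction is indispensable, since without it no magnetic field could change the speed of any particle. We know of no earlier theorem on global controllability of (1) by finitely many coils.

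The proof enlarges the set of available directions step by step, in the manner of [2, 3], and works in Lagrangian variables as in [10]. In Section 4 we first produce arbitrary position dependent rotations of the velocities. This uses a polynomial approximation argument from the control of spin ensembles [5, 19]. We then reverse the free evolution by averaging over four rotations. This is the idea of dynamical decoupling [25], and a similar averaging appears in [1]. The main new steps are in Sections 5 and 6. We show that a cycle of displacements in two separate regions transfers energy between them through the Coulomb field, and that every direction tangent to the energy level is obtained from such transfers. We then show that the energy level is path connected.

## 2 Notation and preliminaries

We put $M:=I\times\Omega\times\mathbb R^3$ and $M_0:=I\times\Omega$. Points of $M$ are written $z=(\alpha,x,v)$, and $\int\dots dz$ includes the sum over $\alpha$. Functions on $M_0$ are regarded as functions on $M$. Maps and vector fields never change $\alpha$, so we treat them as $\mathbb R^6$-valued. A vector field $W=(a,b)$ has the $x$-component $a$, and it is *vertical* if $a=0$. "Smooth" means $C^\infty$. We write

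$$\partial_e=e\cdot\partial_x,\quad [W,W']=W\cdot\nabla W'-W'\cdot\nabla W,\quad \sigma^*W=(D\sigma)^{-1}\,W\circ\sigma,\quad \Psi_*g=g\circ\Psi^{-1}.$$

Throughout, we fix an integer $k\ge1$, a number $\gamma\in\,]0,1[$ and a nonnegative $\mathring f\in C^{k+1}_c(M)$ with mass $\mu:=\int\mathring f\,dz>0$. We put $\mathcal E_0:=\mathcal E(\mathring f)$. We also fix a compact set $K=I\times K'\subset M$ that contains $\operatorname{supp}\mathring f$ in its interior, where $K'$ is the closure of a smooth domain. The set $K$ may be chosen to contain any given compact subset of $M$.

Now let $\mathcal X$ be a Banach space, $\mathcal U\subset\mathcal X$ open and $\mathcal S\subset\mathcal U$ relatively closed. For $\Phi\in\mathcal S$ the set

$$\mathcal T(\Phi):=\{\xi\in\mathcal X\mid \operatorname{dist}(\Phi+h\xi,\mathcal S)=o(h)\text{ as }h\downarrow0\}$$

is a closed cone. The following invariance principle goes back to H. Brezis [8] and R. H. Martin [21]. We include a proof of the version we need.

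**Lemma 1.** *Let $\mathcal U'\subset\mathcal U$ be open. Let $F:[0,\tau]\times\mathcal U'\to\mathcal X$ be continuous, and locally Lipschitz in the second variable uniformly in the first. Suppose that $F(t,\Psi)\in\mathcal T(\Psi)$ for all $t$ and all $\Psi\in\mathcal S\cap\mathcal U'$. Then every solution of $\dot\Phi=F(t,\Phi)$ in $\mathcal U'$ that starts in $\mathcal S$ remains in $\mathcal S$.*

**Proof.** Since $\mathcal S$ is relatively closed, it suffices to consider small $\tau$. Let $\mathcal B\subset\mathcal U'$ be a closed ball around $\Phi(0)$ on which $F$ is bounded by $C$ and has Lipschitz constant $C$. Assume that $\Phi([0,\tau])$ lies in its interior. For $\eta>0$ define

$$J(t,\Psi):=e^{-Ct}\|\Phi(t)-\Psi\|-\eta t$$

on the complete metric space $[0,\tau]\times(\mathcal S\cap\mathcal B)$. Ekeland's variational principle [11] yields a point $(t,\Psi)$ with $J(t,\Psi)\le J(0,\Phi(0))=0$ and

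$$J(t',\Psi')\ge J(t,\Psi)-\frac{\eta}{2(1+C)}\big(|t'-t|+\|\Psi'-\Psi\|\big)\quad\text{for all }(t',\Psi').$$

In particular $\|\Phi(t)-\Psi\|\le\eta\tau e^{C\tau}$, so $\Psi$ is an interior point of $\mathcal B$ if $\eta$ is small.

If $t<\tau$, we take $t'=t+h$ and $\Psi'=\Psi+hF(t,\Psi)+o(h)\in\mathcal S$. The Lipschitz bound gives $J(t',\Psi')\le J(t,\Psi)-\eta h+o(h)$, a contradiction. Hence $t=\tau$ and $\operatorname{dist}(\Phi(\tau),\mathcal S)\le\eta\tau e^{C\tau}$. Now let $\eta\to0$. ∎

**Definition 2.** A locally Lipschitz map $F$ from an open subset of $\mathcal U$ to $\mathcal X$ is a **tangent** field if $F(\Phi)\in\mathcal T(\Phi)$ for all $\Phi\in\mathcal S$ in its domain. It is **admissible** if both $F$ and $-F$ are tangent. For $\Phi\in\mathcal S$, we denote by $L(\Phi)$ the closure of the set of values $F(\Phi)$ of admissible fields defined near $\Phi$.

**Corollary 3.**

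*(a) Sums of tangent fields are tangent. Hence $L(\Phi)$ is a closed linear space contained in $\mathcal T(\Phi)$. A locally Lipschitz field $F$ is admissible iff $F(\Phi)\in L(\Phi)$ for all $\Phi\in\mathcal S$ in its domain.*

*(b) Let $\Theta$ be the time-$t$ map of a smooth admissible field. If $F$ is tangent, then so is $(D\Theta)^{-1}F\circ\Theta$, wherever it is defined.*

**Proof.** For (a), follow two tangent fields one after the other, each for time $h$, and use Lemma 1. For (b), Lemma 1 shows that $\Theta$ and $\Theta^{-1}$ preserve $\mathcal S$. Thus $D\Theta(\Phi)^{-1}$ maps $\mathcal T(\Theta(\Phi))$ into $\mathcal T(\Phi)$. ∎

## 3 The coils and the characteristic flow

### 3.1 Separating pairs of fields

**Definition 4.** Two fields $m_1,m_2\in C^\infty(\Omega;\mathbb R^3)$ form a **separating pair** if they are linearly independent at every point and the map

$$\Gamma:M_0\to\mathbb R^3,\qquad \Gamma(\alpha,x)=\kappa_\alpha^2\,\big(|m_1|^2,\ |m_2|^2,\ m_1\cdot m_2\big)(x)$$

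is injective and has an invertible derivative everywhere.

**Proposition 5.** *Suppose that the numbers $|\kappa_\alpha|$ are distinct. Then there are two concentric, perpendicular circular coils outside $\overline\Omega$ whose Biot–Savart fields form a separating pair.*

**Proof.** Write $y=x-x_0$ and $\hat y=y/|y|$. We choose $x_0$ such that $y_1,y_3>0$ on $\overline\Omega$, and such that the ranges of the functions $\kappa_\alpha^2|y|^{-6}$ on $\overline\Omega$ are pairwise disjoint. The point $x_0=-\lambda(e_1+e_3)$ has both properties if $\lambda$ is large.

The dipole fields $(3\hat y_j\hat y-e_j)/|y|^3$, $j=1,2$, have the positive definite Gram matrix

$$|y|^{-6}\big(\delta_{ij}+3\hat y_i\hat y_j\big)_{i,j=1,2}.$$

Its smaller eigenvalue is $|y|^{-6}$, and it is simple because $\hat y_1\neq0$. So for the dipoles, $\Gamma$ determines $\kappa_\alpha^2|y|^{-6}$ and hence $\alpha$ and $|y|$. It then determines $\hat y_1>0$, $\hat y_2$ and $\hat y_3>0$. All these depend smoothly on $\Gamma$. Therefore $\Gamma$ is an embedding near $I\times\overline\Omega$.

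Let $m_j$ be the field of a unit current in the circle with centre $x_0$, radius $r$ and normal $e_j$. As $r\to0$, $m_j/(\pi r^2)$ converges to the $j$-th dipole field in $C^1$ near $\overline\Omega$. Linear independence and the embedding property on a compact set persist under small $C^1$ perturbations. ∎

The same perturbation argument allows wires of small positive thickness. From now on, except in Section 7.3, $(m_1,m_2)$ is any separating pair.

### 3.2 The characteristic flow as an ordinary differential equation

Let $\mathcal X:=C^{k,\gamma}(K;\mathbb R^6)$, with norm $\|\cdot\|$. A **configuration** is a map $\Phi=(X,V)\in\mathcal X$ that embeds $K$ into $M$. The configurations form an open set $\mathcal O\subset\mathcal X$. For $\Phi\in\mathcal O$ we put $f_\Phi:=\mathring f\circ\Phi^{-1}$, extended by zero, and $E_\Phi:=E_{f_\Phi}$. If $W$ is a smooth vector field on $M$, then $\Phi\mapsto W\circ\Phi$ is a smooth map $\mathcal O\to\mathcal X$. This follows from Taylor's formula, since $C^{k,\gamma}(K)$ is a Banach algebra.

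**Lemma 6.**

*(a) The map $\Phi\mapsto f_\Phi$ is locally Lipschitz into $C^{k-1,\gamma}$ and continuous into $C^k$. We have $E_\Phi\in C^{k+1,\gamma}(\mathbb R^3)$, and $\Phi\mapsto E_\Phi\circ X$ is locally Lipschitz into $C^{k,\gamma}(K)$.*

*(b) The function $\Phi\mapsto\mathcal E(f_\Phi)$ is locally Lipschitz. If $W=(a,b)$ is a divergence free $C^{k+1}$ field, its derivative in the direction $W\circ\Phi$ is*

$$\ell_\Phi(W):=\int(v\cdot b-\kappa E_\Phi\cdot a)\,f_\Phi\,dz ,$$

*and this is locally Lipschitz in $\Phi$. The divergence free field $W_*:=(-x,v)$ satisfies*

$$\ell_\Phi(W_*)=2\mathcal E_{\rm kin}(f_\Phi)+\mathcal E_{\rm pot}(f_\Phi)>0.\tag{3}$$

**Proof.** On a small ball in $\mathcal O$ the maps $\Phi$ are uniformly bi-Lipschitz. So the functions $f_\Phi$ are bounded in $C^{k,\gamma}$ and supported in a fixed compact set. Along a segment $\Phi_\theta=\Phi+\theta\xi$ in this ball,

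$$\partial_\theta f_{\Phi_\theta}=-\nabla f_{\Phi_\theta}\cdot(\xi\circ\Phi_\theta^{-1}).\tag{4}$$

The right-hand side is bounded in $C^{k-1,\gamma}$ by $C\|\xi\|$. This gives the Lipschitz bound, and continuity in $C^k$ follows by interpolation.

For densities supported in a fixed ball, the gradient of the Newtonian potential is a bounded operator $C^{j,\gamma}\to C^{j+1,\gamma}$ (see [12, Ch. 4]). Hence $\|E_{\Phi_\theta}\|_{C^{k+1,\gamma}}\le C$ and $\|E_{\Phi_1}-E_{\Phi_0}\|_{C^{k,\gamma}}\le C\|\xi\|$. The last claim of (a) follows from

$$E_{\Phi_1}\circ X_1-E_{\Phi_0}\circ X_0=(E_{\Phi_1}-E_{\Phi_0})\circ X_1+\int_0^1(DE_{\Phi_0}\circ X_\theta)\,(X_1-X_0)\,d\theta .$$

The Lipschitz claims in (b) follow from (a). The first variation of $\mathcal E$ at $f$ is $\frac12|v|^2+\kappa\psi_f$, so (4) and an integration by parts give $\ell_\Phi$. Finally, symmetrizing the Coulomb kernel gives $\int\kappa\,x\cdot E_f\,f\,dz=\mathcal E_{\rm pot}(f)$, which proves (3). ∎

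An **affine field** is an expression $W=W^0+\sum_{i=1}^3E_iW^i$ with smooth vector fields $W^0,\dots,W^3$ on $M$. Inserting $E=E_\Phi(x)$ gives a $C^{k+1}$ vector field $W[\Phi]$. By Lemma 6, the induced map $\Phi\mapsto W[\Phi]\circ\Phi$ is locally Lipschitz on $\mathcal O$. The basic examples are

$$D_A:=(Av,\ \kappa A^TE),\qquad Y_c:=(0,\ v\times c),\qquad R_\varphi:=(0,\ v\times\partial_v\varphi),$$

where $A\in\mathbb R^{3\times3}$, $c\in C^\infty(M_0;\mathbb R^3)$ and $\varphi\in C^\infty(M)$. Note that $Y_c=R_{c\cdot v}$.

With $b_j:=\kappa m_j$, the characteristic system of (1), (2) becomes

$$\dot\Phi=\big(D_{\rm Id}[\Phi]+u_1Y_{b_1}+u_2Y_{b_2}\big)\circ\Phi .\tag{5}$$

For bounded measurable $u$, this equation has unique maximal solutions in $\mathcal O$. By Gronwall's lemma they depend continuously on the initial value and on $u\in L^1$. The vector field in brackets is divergence free and is annihilated by $\ell_\Phi$. Hence $\det D\Phi$ and $\mathcal E(f_\Phi)$ are conserved.

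We write $Z_u=(X_u,V_u)$ for the solution with $Z_u(0)=\mathrm{id}$. The control $u$ is **confining** on $[0,T]$ if $Z_u$ exists in $\mathcal O$ on this interval. If $u$ is also continuous, then $f_u(t):=f_{Z_u(t)}$ is a classical solution of (1) whose spatial support stays in a compact subset of $\Omega$.

### 3.3 The set of reachable configurations

We compare positions and speeds by the pseudometric

$$d(\Phi,\Phi'):=\max_K\Big(|X-X'|+\big||V|-|V'|\big|\Big)\le2\|\Phi-\Phi'\|.$$

Fix a volume preserving $\Phi_*\in\mathcal O$ and $\varepsilon>0$, and put

$$\mathcal U:=\{\Phi\in\mathcal O\mid d(\Phi,\Phi_*)<\varepsilon\}.$$

Let $\mathcal S$ be the closure in $\mathcal U$ of the set of end points of all trajectories of (5) that start at $\Phi_*$ and stay in $\mathcal U$. Until the end of Section 5, Definition 2 refers to these sets. An affine field is called tangent or admissible if its induced map is.

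All elements of $\mathcal S$ preserve volume and have the same energy. By continuous dependence, a trajectory of (5) that starts in $\mathcal S$ stays in $\mathcal S$ as long as it stays in $\mathcal U$. Therefore

$$D_{\rm Id}+u_1Y_{b_1}+u_2Y_{b_2}\quad\text{is tangent for every }u\in\mathbb R^2.\tag{6}$$

For $\Phi\in\mathcal S$ we define

$$\mathcal L(\Phi):=\{W\in C^{k+1}(M;\mathbb R^6)\mid W\circ\Phi\in L(\Phi)\}.$$

This linear space is closed under $C^{k+1}$ convergence on a neighbourhood of $\Phi(K)$. All approximations of vector fields below are understood in this sense. An affine field $W$ is admissible iff $W[\Phi]\in\mathcal L(\Phi)$ for all $\Phi\in\mathcal S$. Since the energy is locally Lipschitz and constant on $\mathcal S$,

$$\ell_\Phi(W)=0\quad\text{for all divergence free }W\in\mathcal L(\Phi).\tag{7}$$

**Lemma 7.** *Suppose that $R_\varphi$ is admissible, and let $\sigma_t$ be its flow on $M$. If an affine field $W$ is tangent, so is $\sigma_t^*W$ for every $t\in\mathbb R$. If $W$ is admissible, so is $[R_\varphi,W]$.*

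Both operations act on the coefficients $W^0,\dots,W^3$ separately, because $\sigma_t$ does not change $x$.

**Proof.** The flow $\sigma_t$ is complete and preserves $x$, $|v|$ and volume. So $\Phi\mapsto\sigma_t\circ\Phi$ maps $\mathcal U$ onto itself and leaves $E_\Phi$ unchanged. Corollary 3(b) gives the first claim. For the second, differentiate $(\sigma_t^*W)[\Phi]\in\mathcal L(\Phi)$ at $t=0$. ∎

## 4 Rotation of velocities and reversal of time

**Lemma 8.** *The field $Y_c$ is admissible for every $c\in C^\infty(M_0;\mathbb R^3)$.*

**Proof.** Let $\mathcal C$ be the set of all $c$ for which $Y_c$ is admissible. It is a linear space, closed under $C^{k+1}$ convergence on compact sets. Dividing (6) by $|u|$ and letting $|u|\to\infty$ shows that $b_1,b_2\in\mathcal C$. Since $[Y_c,Y_{c'}]=Y_{c\times c'}$, Lemma 7 shows that $\mathcal C$ is closed under cross products.

Put $b_3:=b_1\times b_2$. For $i,j\in\{1,2\}$ and any scalar function $g$,

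$$b_i\times(b_j\times g\,b_3)=-(b_i\cdot b_j)\,g\,b_3 .$$

By induction, $g\,b_3\in\mathcal C$ whenever $g$ is a polynomial in the components of $\Gamma$. Since $\Gamma$ is a diffeomorphism onto an open subset of $\mathbb R^3$, these polynomials approximate every $g\in C^\infty(M_0)$ in $C^{k+1}$ on compact sets. Hence $\mathcal C$ contains $g\,b_3$, $g\,b_1\times b_3$ and $g\,b_2\times b_3$ for all smooth $g$. The vectors $b_3$, $b_1\times b_3$, $b_2\times b_3$ form a basis at every point. ∎

**Lemma 9.** *The field $D_A$ is admissible for every $A\in\mathbb R^{3\times3}$.*

**Proof.** For $Q\in SO(3)$, the map $\sigma(x,v)=(x,Qv)$ belongs to the flow of some $Y_c$ with constant $c$, and $\sigma^*D_{\rm Id}=D_Q$. So $D_Q$ is tangent by (6) and Lemmata 7 and 8. Let $Q_1,Q_2,Q_3$ be the rotations by $\pi$ about the coordinate axes. Then

$$\mathrm{Id}+Q_1+Q_2+Q_3=0.\tag{8}$$

Hence $-D_Q=\sum_jD_{QQ_j}$ is tangent as well. Finally, $SO(3)$ spans $\mathbb R^{3\times3}$. ∎

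In particular, the free evolution can be run backwards. Next we localize it in phase space. For $h\in C^\infty(M;\mathbb R^3)$ and a unit vector $e$ we define

$$P_h:=(0,\operatorname{curl}_vh),\qquad p_h:=v\cdot\operatorname{curl}_vh,\qquad N_{e,h}:=\big(p_h\,e,\ v\times\partial_eh\big)+\kappa\,(e\cdot E)\,P_h .$$

The fields $N_{e,h}[\Phi]$ are divergence free, because $\operatorname{div}_v(v\times\partial_eh)=-\partial_ep_h$.

**Lemma 10.** *All fields $R_\varphi$ and $N_{e,h}$ are admissible.*

**Proof.** We will use the following observation. If $W$ is smooth and $gW$ is admissible for all $g\in C^\infty(M_0)$, then so is $E_i\,gW$. Indeed, each $E_\Phi$ is a $C^{k+1}$ limit of smooth functions.

*Step 1: The fields $R_\varphi$.* Put $w:=e\cdot v$. We claim that $g\,w^nY_e$ is admissible for all $g\in C^\infty(M_0)$ and $n\ge0$. For $n=0$ this is Lemma 8. Suppose that it holds for all exponents up to $n$. The field $D_{e\otimes e}=(we,\kappa(e\cdot E)e)$ commutes with $Y_e$, and therefore

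$$[D_{e\otimes e},\,g\,w^nY_e]=(\partial_eg)\,w^{n+1}Y_e+n\kappa\,(e\cdot E)\,g\,w^{n-1}Y_e .$$

The left-hand side is admissible by Lemma 7, since $g\,w^nY_e=R_\varphi$ with $\varphi=g\,w^{n+1}/(n+1)$. The last term is admissible by the observation. Every function in $C_c^\infty(M_0)$ has the form $\partial_eg$, so the claim follows for $n+1$.

The powers $(e\cdot v)^n$ span all polynomials in $v$. Thus $R_\varphi$ is admissible if $\varphi$ is a polynomial in $v$ with coefficients in $C^\infty(M_0)$. The general case follows by approximation.

*Step 2: The fields $N_{e,h}$.* By linearity we may assume that $h=\varphi e_j$. Then $\operatorname{curl}_vh=\partial_v\varphi\times e_j$ and $p_h=(v\times\partial_v\varphi)_j$. Let $Av=v_je$, so that $D_A=(v_je,\kappa(e\cdot E)e_j)$. We compute

$$[R_\varphi,D_A]=\Big(p_he,\ -v_j\,v\times\partial_v\partial_e\varphi+\kappa(e\cdot E)\big(\operatorname{curl}_vh-v\times\partial_v\partial_{v_j}\varphi\big)\Big).$$

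Consequently

$$N_{e,h}=[R_\varphi,D_A]+R_{v_j\partial_e\varphi}+\kappa\,(e\cdot E)\,R_{\partial_{v_j}\varphi},$$

and all three terms are admissible. ∎

## 5 Exchange of energy between the particles

The fields obtained so far are tangent to the level sets of the particle energy $\frac12|v|^2+\kappa\psi$. To cross these level sets, we use the dependence of $E_\Phi$ on $\Phi$. We form a commutator of two fields whose supports are separated in space, so that only the smooth part of the Coulomb kernel contributes.

**Lemma 11.** *Let $h_1,h_2\in C_c^\infty(M;\mathbb R^3)$, and suppose that the projections $\Sigma_1,\Sigma_2\subset\Omega$ of their supports are disjoint. Then for every $\Phi\in\mathcal S$,*

$$\ell_\Phi(P_{h_1})\,P_{h_2}-\ell_\Phi(P_{h_2})\,P_{h_1}\in\mathcal L(\Phi).$$

**Proof.** We write $P_1,P_2,p_1,p_2$ for $P_{h_1},P_{h_2},p_{h_1},p_{h_2}$. Fix $i,j\in\{1,2,3\}$. Let $F_1$ and $F_2$ be the maps induced by $N_{e_i,h_1}$ and $N_{e_j,h_2}$. Starting at $\Phi=(X,V)$, we follow $F_1$, $F_2$, $-F_1$ and $-F_2$, each for a small time $t$. This path stays in $\mathcal S$.

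*Step 1: The coupling of the two regions.* The sets $K_1:=\Phi^{-1}(\operatorname{supp}h_1)$ and $K_2:=\Phi^{-1}(\operatorname{supp}h_2)$ are compact and disjoint. The flow of $\pm F_1$ fixes all particles outside $\operatorname{supp}h_1$ and keeps the others inside. The same holds for $F_2$ and $h_2$. So every point of the path has the form $\Phi+\eta_1+\eta_2$, where $\eta_1$ and $\eta_2$ have norm $O(t)$ and vanish outside $K_1$ and $K_2$ respectively. The configurations $\Phi+\eta_1$ and $\Phi+\eta_2$ also preserve volume.

For any volume preserving configuration $\Psi=(X_\Psi,V_\Psi)$,

$$E_\Psi(x)=\int_K\frac{x-X_\Psi(z)}{|x-X_\Psi(z)|^3}\,\kappa\mathring f(z)\,dz .$$

Hence $E_{\Phi+\eta_1+\eta_2}-E_{\Phi+\eta_1}$ is an integral over $K_2$. Its kernel is smooth for $x$ near $\Sigma_1$. Let $\tau(y)$ be the Hessian matrix of $|y|^{-1}$, and let $\eta_2^x$ be the $x$-component of $\eta_2$. By Taylor's formula, the difference equals

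$$\delta E[\eta_2](x):=\int_{K_2}\tau\big(x-X(z)\big)\,\eta_2^x(z)\,\kappa\mathring f(z)\,dz$$

up to an error $O(t^2)$ in every $C^r$ norm near $\Sigma_1$. Put $\Lambda_1\eta_2:=\big(\kappa\,e_i\cdot\delta E[\eta_2]\,P_1\big)\circ\Phi$, and define $\Lambda_2\eta_1$ symmetrically with $e_j$ and $P_2$. These are bounded linear operators, and along the path we have, in $\mathcal X$,

$$
\begin{aligned}
F_1(\Phi+\eta_1+\eta_2)&=F_1(\Phi+\eta_1)+\Lambda_1\eta_2+O(t^2),\\
F_2(\Phi+\eta_1+\eta_2)&=F_2(\Phi+\eta_2)+\Lambda_2\eta_1+O(t^2).
\end{aligned}\tag{9}
$$

*Step 2: The end point of the path.* On the first leg, $\eta_2=0$ and $\dot\eta_1=F_1(\Phi+\eta_1)$. It ends with $\eta_1=tF_1(\Phi)+O(t^2)$. On the second leg $\eta_1$ is constant, and (9) gives

$$\dot\eta_2=F_2(\Phi+\eta_2)+t\Lambda_2F_1(\Phi)+O(t^2).$$

It ends with $\eta_2=tF_2(\Phi)+O(t^2)$. On the third leg,

$$\dot\eta_1=-F_1(\Phi+\eta_1)-t\Lambda_1F_2(\Phi)+O(t^2).$$

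Let $\zeta$ be the difference between $\eta_1$ on the third leg and $\eta_1$ on the first leg run backwards. Since $F_1$ is Lipschitz,

$$\zeta(0)=0,\qquad\dot\zeta=O(\|\zeta\|)-t\Lambda_1F_2(\Phi)+O(t^2).$$

Gronwall's lemma gives $\zeta=O(t^2)$. Inserting this bound, we see that the third leg ends with $\eta_1=-t^2\Lambda_1F_2(\Phi)+O(t^3)$.

On the fourth leg we therefore have $\dot\eta_2=-F_2(\Phi+\eta_2)+O(t^2)$. The same comparison with the second leg shows that it ends with $\eta_2=t^2\Lambda_2F_1(\Phi)+O(t^3)$. Thus

$$\Lambda_2F_1(\Phi)-\Lambda_1F_2(\Phi)\in\mathcal T(\Phi).$$

This vector equals $C_\omega\circ\Phi$, where

$$C_\omega(z):=P_2(z)\int\omega(z',z)\,p_1(z')f_\Phi(z')\,dz'-P_1(z)\int\omega(z,z')\,p_2(z')f_\Phi(z')\,dz'$$

and $\omega(z,z')=\kappa_\alpha\kappa_{\alpha'}\tau_{ij}(x-x')$. Only the values of $\omega$ over $\Sigma_1\times\Sigma_2$ enter. Hence $\Phi\mapsto C_\omega\circ\Phi$ is locally Lipschitz on $\mathcal U$. Replacing $h_1$ by $-h_1$ reverses its sign, so it is admissible, and $C_\omega\in\mathcal L(\Phi)$.

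*Step 3: Removal of the kernel.* If we replace $h_1,h_2$ by $g_1h_1,g_2h_2$ with $g_1,g_2\in C^\infty(M_0)$, then $\omega$ is multiplied by $g_1(\alpha,x)\,g_2(\alpha',x')$. By linearity and polynomial approximation, $C_\omega\in\mathcal L(\Phi)$ whenever

$$\omega=\sum_{i,j}g_{ij}(\alpha,x,\alpha',x')\,\tau_{ij}(x-x')$$

with functions $g_{ij}$ that are smooth near $\Sigma_1\times\Sigma_2$. Since $\sum_{i,j}\tau_{ij}(y)^2=6|y|^{-6}>0$, we can achieve $\omega=1$. This is the assertion, because $\ell_\Phi(P_h)=\int p_hf_\Phi\,dz$. ∎

The mean velocity $\bar v(\Phi):=\mu^{-1}\int_KV\mathring f\,dz$ defines a bounded linear map $\mathcal X\to\mathbb R^3$. For $\Phi\in\mathcal S$ and a constant vector $w$,

$$\ell_\Phi\big((0,w)\big)=\mu\,w\cdot\bar v(\Phi).\tag{10}$$

For $c\in\mathbb R^3$ we consider the linear field $G_c(\Phi):=(0,c\times\bar v(\Phi))$ on $\mathcal X$. If $Q_t$ denotes the group of rotations generated by $v\mapsto c\times v$, its flow is

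$$\Theta_t\Phi=\Phi+\big(0,(Q_t-\mathrm{Id})\,\bar v(\Phi)\big).\tag{11}$$

This flow rotates the mean velocity and leaves $X$ and $E_\Phi$ unchanged.

**Lemma 12.** *The fields $G_c$ are admissible. If $\Phi\in\mathcal S$ and $\bar v(\Phi)\ne0$, then $\mathcal L(\Phi)$ contains every smooth divergence free field $W$ with $\ell_\Phi(W)=0$.*

**Proof.** Let $\Phi\in\mathcal S$ with $\bar v:=\bar v(\Phi)\neq0$, and write $\ell=\ell_\Phi$.

*Step 1: Vertical fields.* The function $j(x):=\sum_\alpha\int v\cdot\bar v\,f_\Phi\,dv$ is continuous and has a positive integral. So there are $g^+,g^-\in C_c^\infty(\Omega)$ with disjoint supports and $\int g^\pm j\,dx=1$. Let $\chi\in C_c^\infty(\mathbb R^3)$ equal $1$ near $V(K)$. Put $h^\pm:=\frac12g^\pm(x)\chi(v)\,\bar v\times v$ and $P^\pm:=P_{h^\pm}$. Then $\ell(P^\pm)=1$, and Lemma 11 gives $P^+-P^-\in\mathcal L(\Phi)$.

A partition of unity in $x$ splits any $h\in C_c^\infty(M;\mathbb R^3)$ into a part that vanishes near $\operatorname{supp}g^+$ and a part that vanishes near $\operatorname{supp}g^-$. Applying Lemma 11 to both parts, we obtain

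$$P-\ell(P)\,P^+\in\mathcal L(\Phi)\tag{12}$$

for $P=P_h$. By mollification, the Poincaré lemma in $v$ and a cut-off of $h$, these fields approximate every vertical divergence free $C^{k+1}$ field $P$. So (12) holds for all such $P$.

By (10) and (12), $G_c(\Phi)\in L(\Phi)$. This is trivially true also where $\bar v(\Phi)=0$. Hence $G_c$ is admissible.

*Step 2: Polynomial $x$-components.* Choose $c$ with $n:=c\times\bar v\ne0$. We pull back the map induced by $N_{e,h}$ with the linear maps (11). By Corollary 3(b), the result takes a value in $L(\Phi)$ at $\Phi$ for small $t$. Differentiation at $t=0$ yields

$$(n\cdot\partial_v)N_{e,h}[\Phi]+(0,w)\in\mathcal L(\Phi)$$

with some constant vector $w$. Thus both $p_h\,e$ and $(n\cdot\partial_vp_h)\,e$ are $x$-components of divergence free elements of $\mathcal L(\Phi)$.

We have $p_h=\sum_j\Omega_jh_j$ with the rotation operators $\Omega_j:=(v\times\partial_v)_j$. The spherical Laplacian $\sum_j\Omega_j^2$ acts on the polynomials in $v$ of bounded degree. It is symmetric for the $L^2$ product on the unit ball, and its kernel consists of the radial polynomials. So its range contains every polynomial that is odd under reflection in the plane $n^\perp$. Every such polynomial is therefore of the form $p_h$.

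An arbitrary polynomial can be written as $q_1+n\cdot\partial_vq_2$ with odd $q_1,q_2$. Moreover $p_{gh}=g\,p_h$ for $g\in C^\infty(M_0)$. Hence every map $a:M\to\mathbb R^3$ that is a polynomial in $(x,v)$ for each $\alpha$ is the $x$-component of a divergence free field $W'\in\mathcal L(\Phi)$.

*Step 3: General fields.* Let $W=(a,b)$ be smooth and divergence free. If $a$ is polynomial, we apply (12) to the vertical field $W-W'$ and use (7). This gives

$$W-\ell(W)\,P^+\in\mathcal L(\Phi).$$

In general, choose polynomials $a_l$ that converge to $a$ in $C^{k+2}$ on compact sets. The fields

$$W_l:=\Big(a_l,\ b-e_1\int_0^{v_1}\operatorname{div}_x(a_l-a)\,dv_1'\Big)$$

are divergence free and converge to $W$ in $C^{k+1}$ on compact sets. So the same inclusion holds for $W$. ∎

We can now remove the condition on the mean velocity.

**Proposition 13.** *Let $\Phi\in\mathcal S$, and let $W$ be a smooth divergence free field with $\ell_\Phi(W)=0$. Then $W\circ\Phi\in\mathcal T(\Phi)$.*

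**Proof.** By Lemma 12 we may assume that $\bar v(\Phi)=0$.

We first show that $\Phi$ is a limit of points $\Phi_l\in\mathcal S$ with $\bar v(\Phi_l)\neq0$. Otherwise $\bar v$ vanishes on $\mathcal S$ near $\Phi$, and hence on $\mathcal T(\Psi)$ for all $\Psi\in\mathcal S$ near $\Phi$. By Lemma 8 this means that $\int v\times c\,f_\Psi\,dz=0$ for all $c\in C^\infty(M_0;\mathbb R^3)$. Taking $c=x_ie_j$, we find that $\int x\cdot v\,f_\Psi\,dz=0$ for all these $\Psi$. But along the solution of (5) with $u=0$, this quantity has the derivative $\ell_\Psi(W_*)$. This contradicts (3).

By (10), we may add a small constant field $(0,w)$ to $W$ without changing $\ell_\Phi(W)$. Since $\mathcal T(\Phi)$ is closed, we may therefore assume that $w_0:=\bar v(W\circ\Phi)\ne0$. The flows (11) move $\Phi_l$ by at most $2|\bar v(\Phi_l)|$. For large $l$ they stay in $\mathcal U$, and hence in $\mathcal S$. Using them, we arrange that $w_0\cdot\bar v(\Phi_l)>0$. Now consider the locally Lipschitz field

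$$W^\sharp(\Psi):=\Big(W-\frac{\ell_\Psi(W)}{\ell_\Psi(W_*)}\,W_*\Big)\circ\Psi .\tag{13}$$

By Lemma 12 it is tangent on the open set $\{\bar v\neq0\}$. Since $W^\sharp(\Phi)=W\circ\Phi$, the function $w_0\cdot\bar v$ increases along its integral curves near $\Phi$. The curves starting at $\Phi_l$ thus stay in $\{\bar v\ne0\}$, and hence in $\mathcal S$, for a positive time independent of $l$. By continuous dependence, the curve starting at $\Phi$ stays in $\mathcal S$ for this time too. ∎

## 6 Motions of constant energy

**Definition 14.** A **motion** is a continuous family $(\Psi_s)_{s\in[0,1]}$ of smooth diffeomorphisms of $M$ with $\Psi_0=\mathrm{id}$ and $\partial_s\Psi_s=W_s\circ\Psi_s$. Here the fields $W_s$ are divergence free, and $s\mapsto W_s\in C^\infty(M;\mathbb R^6)$ is piecewise continuous for the topology of locally uniform convergence of all derivatives. We call $\Psi_1$ the **end point**. The motion is **isoenergetic** if $\mathcal E(\Psi_{s*}\mathring f)=\mathcal E_0$ for all $s$.

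We will show that a motion whose end point has the correct energy can be replaced by an isoenergetic one. For $\varrho>0$ let

$$M_\varrho:=I\times\Omega\times B_\varrho(0),\qquad\mathcal K_\varrho:=\{g\mid 0\le g\le\|\mathring f\|_\infty,\ g=0\text{ outside }M_\varrho\}.$$

The energy is convex. The potentials $\psi_g$, $g\in\mathcal K_\varrho$, are uniformly bounded, and they converge pointwise along weak-$*$ convergent sequences. So on $\mathcal K_\varrho$ the energy is Lipschitz in $L^1$ and sequentially weak-$*$ continuous.

For an open set $U\subset M$ let $U^\alpha$ be the part belonging to the species $\alpha$. We call $U$ a **region** if each $U^\alpha$ is connected. For nonnegative integrable $g,g'$ we put

$$\delta_U(g,g'):=\sum_\alpha\int_0^\infty\Big|\,|\{g>\lambda\}\cap U^\alpha|-|\{g'>\lambda\}\cap U^\alpha|\,\Big|\,d\lambda\ \le\ \|g-g'\|_{L^1(U)} .$$

This is a pseudometric. The functions are **equimeasurable** if $\delta_M(g,g')=0$. The next lemma is a version of the known approximation of measure preserving maps by diffeomorphisms; see Y. Brenier and W. Gangbo [7], and also [16].

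**Lemma 15.** *Let $U\subset M_\varrho$ be a region, $g,g'\in\mathcal K_\varrho$ and $\eta>\delta_U(g,g')$. Then there is a motion with compact support in $U$ whose end point $\Theta$ satisfies $\|\Theta_*g-g'\|_{L^1(U)}<\eta$.*

**Proof.** We treat each species separately. By approximation in $L^1(U)$, we may assume that $g$ and $g'$ are constant on each of finitely many cubes of a grid and vanish on the rest of $U$. We may also assume that these cubes lie in $U$ and are connected through common faces. The permutation of cubes that matches the values of $g$ and $g'$ in increasing order produces the $L^1$ distance $\delta_U(g,g')$. It is a product of transpositions of adjacent cubes. It therefore suffices to exchange two adjacent cubes up to a set of small measure.

Their union is the product of a planar rectangle and a four dimensional cube. Take a smooth convex domain that fills most of the rectangle and is symmetric about its centre, and let $H$ be the square of its Minkowski functional. By homogeneity, all nonconstant orbits of the Hamiltonian field of $H$ have the same period. By symmetry, the flow at half this period is the reflection in the centre, which exchanges the two halves of the rectangle. We multiply the field by a cut-off function of $H$ supported in $]0,1[$ and by a cut-off in the other four variables. The product is smooth and divergence free, and for suitable cut-offs its flow has the required property. ∎

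**Lemma 16.** *For each $n\in\mathbb N$ there is a sequence of $n$-tuples $(U_1^l,\dots,U_n^l)$ of disjoint regions in $M_\varrho$ such that, for each $c$, the indicator function of $U^l_c$ converges weak-$*$ to $1/n$ on $M_\varrho$ as $l\to\infty$. For equimeasurable $g,g'\in\mathcal K_\varrho$ we then have $\delta_{U_c^l}(g,g')\to0$.*

**Proof.** Cut every grid cube of side $1/l$ contained in $M_\varrho$ into $n$ congruent slabs, and give them the colours $1,\dots,n$. Shrink the slabs slightly, so that they become disjoint closed boxes. Join all boxes of the same colour and species by polygonal arcs that avoid the boxes and arcs of the other colours. This is possible in dimension six. Let $U_c^l$ be a thin neighbourhood of the boxes and arcs of colour $c$. If shrinking and thickening change the volumes by less than $1/l$, the first claim follows. The second follows from it by dominated convergence. ∎

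**Proposition 17.** *Let $\Psi$ be the end point of a motion, and suppose that $\mathcal E(\Psi_*\mathring f)=\mathcal E_0$. Then $\Psi$ is the end point of an isoenergetic motion.*

**Proof.** Let $(\Psi_s)$ be the given motion. By the energy of a diffeomorphism $\Xi$ we mean $\mathcal E(\Xi_*\mathring f)$.

*Step 1: Lowering the energy at both ends.* The field $-W_*$ is Hamiltonian, with Hamiltonian $x\cdot v$. Cutting off this function gives a compactly supported divergence free field that equals $-W_*$ near the supports of $\mathring f$ and $\Psi_*\mathring f$. Let $\Delta_s$ be its flow. By (3), there is $\delta>0$ such that the energies of $\Delta_s$ and $\Delta_s\circ\Psi$ have negative derivatives on $[0,\delta]$. Put $\Xi_s:=\Delta_\delta\circ\Psi_s$ and $g_s:=\Xi_{s*}\mathring f$. Then

$$\mathcal E_1:=\max\{\mathcal E(g_0),\mathcal E(g_1)\}<\mathcal E_0 .$$

*Step 2: A path from $\Xi_0$ to $\Xi_1$ below the level $\mathcal E_0$.* Fix $\varrho$ such that all $g_s$ lie in $\mathcal K_\varrho$. In this step, $C$ denotes constants independent of a small parameter $\eta>0$. Choose $n>1/\eta$ and $0=s_0<\dots<s_J=1$ with $\|g_s-g_{s_j}\|_{L^1}<\eta$ for $s\in[s_j,s_{j+1}]$.

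Let $U_1,\dots,U_n$ be the regions of Lemma 16 for a large index $l$. Let $\hat g_c$ equal $g_1$ on $U_1\cup\dots\cup U_c$ and $g_0$ elsewhere. As $l\to\infty$, the function $\hat g_c$ converges weak-$*$ to a convex combination of $g_0$ and $g_1$. So we can fix $l$ such that, for all $c$ and $j$,

$$|U_c|\le C\eta,\qquad\Big|M_\varrho\setminus\bigcup_cU_c\Big|<\eta,\qquad\delta_{U_c}(g_{s_j},g_0)<\frac\eta n,\qquad\mathcal E(\hat g_c)<\mathcal E_1+\eta .$$

Lemma 15 provides motions supported in $U_c$ whose end points $\Theta_{j,c}$ satisfy

$$\|(\Theta_{j,c})_*g_{s_j}-g_0\|_{L^1(U_c)}<\eta/n .$$

We take $\Theta_{0,c}=\mathrm{id}$ and put $\Theta_j:=\Theta_{j,1}\circ\dots\circ\Theta_{j,n}$.

For $j=0,\dots,J-1$ we proceed as follows. First we follow $\Theta_j\circ\Xi_s$ for $s\in[s_j,s_{j+1}]$. Then, for one colour $c$ after the other, we deform the factor $\Theta_{j,c}$ back to the identity and on to $\Theta_{j+1,c}$, using the motions supported in $U_c$. The region being deformed and the uncoloured set have measure at most $C\eta$. On the other regions, the $L^1$ distances of the transported density from $g_0$ add up to at most $2\eta$. So the density stays within $C\eta$ of $g_0$ in $L^1$.

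We arrive at $\Theta_J\circ\Xi_1$. Finally we deform $\Theta_{J,1},\dots,\Theta_{J,n}$ to the identity, one after the other. During the $c$-th deformation the density is within $C\eta$ of $\hat g_c$. The path ends exactly at $\Xi_1$. All densities along it lie in $\mathcal K_\varrho$, so its energy never exceeds $\mathcal E_1+C\eta$. For small $\eta$ this is less than $\mathcal E_0$.

*Step 3: Restoring the energy.* Steps 1 and 2 give a motion $(\tilde\Psi_s)$ with end point $\Psi$. Its energy $\mathcal E(s)$ is piecewise $C^1$ and satisfies $\mathcal E(s)<\mathcal E_0$ on $]0,1[$ and $\mathcal E'(0)<0<\mathcal E'(1)$. Let $\bar v(s)$ be its mean velocity. Adding a vector $w$ to all velocities changes the energy by $\frac\mu2\big(|\bar v(s)+w|^2-|\bar v(s)|^2\big)$. We put

$$r(s):=\Big(|\bar v(s)|^2+\tfrac2\mu\big(\mathcal E_0-\mathcal E(s)\big)\Big)^{1/2},\qquad w(s):=r(s)\,e(s)-\bar v(s).$$

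Here $e(s)$ is a smooth path of unit vectors, chosen such that $w(0)=w(1)=0$. The path $\tilde\Psi_s+(0,w(s))$ joins the identity to $\Psi$ and has constant energy $\mathcal E_0$.

The function $r$ is positive on $]0,1[$. If it vanishes at an end point, then $r^2$ has a simple zero there. A change of parameter that is quadratic near both end points therefore makes $w$ piecewise $C^1$, and the path becomes a motion. ∎

## 7 Confinement and controllability

### 7.1 Confinement for all time

**Lemma 18.** *Let $\Phi_*\in\mathcal O$ be volume preserving, and let $T,\varepsilon>0$. There is $u\in C_c^\infty(]0,T[;\mathbb R^2)$ such that the solution of (5) starting at $\Phi_*$ exists on $[0,T]$ and satisfies*

$$d(\Phi(t),\Phi_*)<\varepsilon\quad\text{for all }t\in[0,T],\qquad\|\Phi(T)-\Phi_*\|<\varepsilon .$$

**Proof.** We add time as a variable. Let $\tilde{\mathcal S}$ be the closure in $\mathbb R\times\mathcal U$ of the set of pairs $(t,\Phi(t))$, taken over all trajectories in $\mathcal U$ with $\Phi(0)=\Phi_*$. The fields $(1,D_{\rm Id}+u_1Y_{b_1}+u_2Y_{b_2})$ are tangent to $\tilde{\mathcal S}$. The proofs of Lemmata 7 and 8 apply unchanged. They show that the fields $(0,Y_c)$ are admissible and that $(1,D_Q)$ is tangent for all $Q\in SO(3)$. By (8), the field $(1,0)$ is tangent. Hence $(t,\Phi_*)\in\tilde{\mathcal S}$ for all $t\ge0$.

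For small $\eta>0$ there is thus a trajectory in $\mathcal U$ whose duration lies in $]T-\eta,T[$ and whose end point is within $\eta$ of $\Phi_*$. We continue it with $u=0$ up to time $T$. If $\eta$ is small, both inequalities hold. They persist when $u$ is replaced by a sufficiently good $L^1$ approximation in $C_c^\infty(]0,T[;\mathbb R^2)$. ∎

**Theorem 19.** *Let $(m_1,m_2)$ be a separating pair and $\varepsilon>0$. There is a control $u\in C^\infty([0,\infty[;\mathbb R^2)$, confining on every interval $[0,T]$, such that*

$$|X_u(t,z)-x|+\big||V_u(t,z)|-|v|\big|<\varepsilon\qquad\text{for all }t\ge0,\ z=(\alpha,x,v)\in K.$$

*Moreover $\|Z_u(n)-\mathrm{id}\|_{C^{k,\gamma}(K)}<\varepsilon$ for all $n\in\mathbb N$.*

**Proof.** For $n=1,2,\dots$ apply Lemma 18 on $[n-1,n]$, with $\Phi_*=Z_u(n-1)$ and with accuracy $2^{-n-2}\varepsilon$. The estimates follow by the triangle inequality. ∎

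### 7.2 Controllability of the characteristic flow

The following theorem is our main result.

**Theorem 20.** *Let $(m_1,m_2)$ be a separating pair. Let $\Psi$ be the end point of a motion with $\mathcal E(\Psi_*\mathring f)=\mathcal E(\mathring f)$, and let $\varepsilon>0$.*

*(a) There is $T_0>0$ such that for every $T\ge T_0$ some confining control $u\in C_c^\infty(]0,T[;\mathbb R^2)$ satisfies*

$$\|Z_u(T)-\Psi\|_{C^{k,\gamma}(K)}+\|f_u(T)-\mathring f\circ\Psi^{-1}\|_{C^k(M)}<\varepsilon .$$

*(b) Let $(\Psi_s)$ be any isoenergetic motion with end point $\Psi$. Then $T_0$ and $u$ can be chosen such that, in addition,*

$$d\big(Z_u(t),\Psi_{s(t)}\big)<\varepsilon\qquad\text{for all }t\in[0,T],$$

*where $s:[0,T]\to[0,1]$ is continuous, nondecreasing and onto.*

**Proof.** By Proposition 17, an isoenergetic motion $(\Psi_s)$ with end point $\Psi$ exists. So we can prove (a) and (b) together. We identify $\Psi_s$ with its restriction to $K$. Choose $0=s_0<\dots<s_J=1$ such that on each interval $[s_j,s_{j+1}]$ the velocity field $W_s$ is continuous and $d(\Psi_s,\Psi_{s_j})<\varepsilon/2$. Let $\mathcal U_j$ and $\mathcal S_j$ be the sets of Section 3.3 with centre $\Phi_*=\Psi_{s_j}$ and radius $\varepsilon/2$.

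By Proposition 13, the fields $W_s^\sharp$ defined by (13) are tangent to $\mathcal S_j$. Since the motion is isoenergetic, $\ell_{\Psi_s}(W_s)=0$. Hence $\partial_s\Psi_s=W_s^\sharp(\Psi_s)$, and Lemma 1 gives

$$\Psi_{s_{j+1}}\in\mathcal S_j .$$

Let $\mathcal N_J$ be a small open ball around $\Psi$. We argue backwards in $j$. Given an open neighbourhood $\mathcal N_{j+1}$ of $\Psi_{s_{j+1}}$, there is a control that steers $\Psi_{s_j}$ into $\mathcal N_{j+1}$ without leaving $\mathcal U_j$. We may assume that it has positive duration and is smooth with compact support in its open time interval. By continuous dependence, it does the same for all initial values in an open neighbourhood $\mathcal N_j$ of $\Psi_{s_j}$.

The concatenation of these controls steers the identity into $\mathcal N_J$ in some time $T_0$. Let $s(t)$ map the $j$-th time interval linearly onto $[s_j,s_{j+1}]$. Then the estimate in (b) holds on $[0,T_0]$.

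For $T>T_0$ we continue with Lemma 18, applied to $\Phi_*=Z_u(T_0)$, and put $s(t)=1$. If $\mathcal N_J$ and the tolerance in Lemma 18 are small enough, then (b) holds on $[0,T]$ and $Z_u(T)$ is as close to $\Psi$ as we wish. The estimate for $f_u(T)$ follows from Lemma 6(a). ∎

**Remark 21.** Preservation of volume and of energy pass to $C^1$ limits, so neither condition can be dropped. The time $T_0$ cannot be arbitrarily small in general, since the centre of mass moves with speed at most $(2\mathcal E_0/\mu)^{1/2}$. In (b), speeds cannot be replaced by velocities, because $\dot X_u=V_u$.

### 7.3 One coil is not sufficient

**Proposition 22.** *Let $\Omega$ be simply connected with smooth boundary. Let $m$ be smooth near $\overline\Omega$, with $\operatorname{div}m=0$ and $\operatorname{curl}m=0$. Then there are a nonnegative $\mathring f\in C_c^\infty(M)$ and a time $T>0$ such that no field $B=u(t)\,m(x)$ with $u\in L^\infty(0,T)$ keeps the plasma in $\Omega$ up to time $T$.*

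**Proof.** Let $\nu$ be the outer normal, extended as the gradient of the signed distance. We have $m=\nabla\varphi$ with $\varphi$ harmonic, so $\int_\Omega|m|^2=\int_{\partial\Omega}\varphi\,m\cdot\nu$. Unless $m$ vanishes on $\Omega$, there is thus a point $y\in\partial\Omega$ with $m(y)\cdot\nu(y)\neq0$. Near $y$ we put $b:=\pm m/|m|$, with the sign chosen such that $b(y)\cdot\nu(y)>0$. If $m$ vanishes on $\Omega$, we take any $y\in\partial\Omega$ and put $b:=\nu(y)$.

Let $\mathring f\not\equiv0$ satisfy $0\le\mathring f\le1$ and be supported within distance $\delta$ of $(y,b(y))$. Suppose that the plasma stays in $\Omega$. Below, all constants are independent of $u$ and $\delta$.

As long as all speeds are at most $2$, we have $|E_f|\le C$. The magnetic force contributes neither to $\frac d{dt}|V|^2$ nor to $\frac d{dt}\big(V\cdot b(X)\big)$. So both derivatives are bounded by a constant while $X$ is near $y$. It follows that on a fixed short time interval the speeds stay below $2$, the particles stay near $y$, and

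$$|V-b(X)|^2=|V|^2-2V\cdot b(X)+1\le C(\delta+t).$$

If $T$ and $\delta$ are small, then $V\cdot\nu(X)\ge c>0$ on $[0,T]$. Every particle therefore reaches $\partial\Omega$ by the time $\delta/c$. For $\delta<cT$ this is a contradiction. ∎

### 7.4 The optimal value of the tracking problem

Finally, we return to the cost functional of [17, 18]. Let $\mathcal A$ be the set of all $g\ge0$ on $M$ that are equimeasurable with $\mathring f$ and satisfy $\mathcal E(g)\le\mathcal E_0$.

**Corollary 23.** *Let $(m_1,m_2)$ be a separating pair and $f_d\in L^2(M)$. Then*

$$\lim_{T\to\infty}\ \lim_{\lambda\downarrow0}\ \inf_u\Big(\frac12\|f_u(T)-f_d\|_{L^2}^2+\frac\lambda2\|u\|_{L^2}^2\Big)=\frac12\operatorname{dist}_{L^2}(f_d,\mathcal A)^2,$$

*where $u$ runs through the confining controls in $C_c^\infty(]0,T[;\mathbb R^2)$. The limit is zero iff $f_d\in\mathcal A$.*

**Proof.** We first record a continuity property. Suppose that $g_l\to g$ in $L^1$, with $g_l\geq 0$ and with bounded $L^\infty$ norms and kinetic energies. The standard inequality (see [24])

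$$\Big\|\int g_l\,dv\Big\|_{L^{5/3}}\le C\|g_l\|_\infty^{2/5}\,\mathcal E_{\rm kin}(g_l)^{3/5}$$

and interpolation show that the spatial densities converge in $L^{6/5}$. By the Hardy–Littlewood–Sobolev inequality, $\mathcal E_{\rm pot}(g_l)\to\mathcal E_{\rm pot}(g)$. On $\mathcal A$, convergence in $L^2$ implies convergence in $L^1$, since the sets $\{g>0\}$ all have the same finite measure. With Fatou's lemma it follows that $\mathcal A$ is closed in $L^2$.

All states $f_u(T)$ lie in $\mathcal A$. In view of Theorem 20 and the uniform $L^\infty$ bound, it remains to approximate a given $g\in\mathcal A$ in $L^1$ by functions $\Psi_*\mathring f$ of energy exactly $\mathcal E_0$, where $\Psi$ is the end point of a motion.

Let $g_0$ be as in Step 1 of Proposition 17. It is equimeasurable with $\mathring f$ and satisfies $\mathcal E(g_0)<\mathcal E_0$. For each species, $g$ vanishes on some bounded set of positive measure. For large $\varrho$ we relocate to this set the values that $g$ takes for $|v|\ge\varrho$. This gives functions $g^\varrho\in\mathcal K_\varrho$, equimeasurable with $g$, such that $g^\varrho\to g$ in $L^1$ and $\mathcal E(g^\varrho)\to\mathcal E(g)$. Given $n\in\mathbb N$, we fix $\varrho$ such that $\mathring f,g_0\in\mathcal K_\varrho$ and

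$$\|g^\varrho-g\|_{L^1}<\tfrac1n,\qquad\big(1-\tfrac1n\big)\mathcal E(g^\varrho)+\tfrac1n\,\mathcal E(g_0)<\mathcal E_0 .$$

Let $\hat g^l$ equal $g_0$ on the region $U_1^l$ of Lemma 16 and $g^\varrho$ elsewhere. Then

$$\lim_l\mathcal E(\hat g^l)<\mathcal E_0,\qquad\lim_l\delta_{M_\varrho}(\mathring f,\hat g^l)=0,\qquad\lim_l\|\hat g^l-g^\varrho\|_{L^1}\le\frac{2\mu}n .$$

By Lemma 15 with $U=M_\varrho$, some motion has an end point $\Theta$ such that $\tilde g:=\Theta_*\mathring f$ satisfies $\mathcal E(\tilde g)<\mathcal E_0$ and $\|\tilde g-g\|_{L^1}\le(2\mu+2)/n$.

Choose $\chi\in C_c^\infty(\Omega)$ such that $\int\chi^2\tilde g\,dz>0$ and such that $\tilde g$ has mass less than $1/n$ over $\operatorname{supp}\chi$. The volume preserving shears $(x,v)\mapsto(x,v+s\chi(x)e_1)$ change $\tilde g$ by at most $2/n$ in $L^1$. The resulting energy is continuous in $s$ and tends to infinity as $s\to\infty$. So it equals $\mathcal E_0$ for some $s$. We take $\Psi$ to be the composition of this shear with $\Theta$. Since $n$ was arbitrary, the proof is complete. ∎
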